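# There is no Rado theorem for infinite systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rado characterised the finite partition regular systems of linear equations in 1933. We show that no comparable characterisation exists for infinite systems: partition regularity over $\mathbb N$, or over $\mathbb Q$, is $\mathbf\Pi^1_2$-complete. This holds even when every equation has the form $x+y=z$ and every variable occurs at most three times. The method also settles two problems of Barber, Hindman, Leader and Strauss. We disprove their conjecture that partition regular systems with bounded row sums have the columns property. We also show that two subgroups of $\mathbb Q$ have the same partition regular systems only if each embeds in the other.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\omega=\mathbb N\cup\{0\}$. A *system* is a countable family of homogeneous linear equations with integer coefficients, each involving finitely many variables. It is *partition regular* if every finite colouring of $\mathbb N$ admits a monochromatic solution. Partition regularity over an abelian group $G$ is defined by colouring $G\setminus\{0\}$.

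Suppose the variables can be partitioned into nonempty sets $(I_t)_{t<\mu}$ so that, for each $t$, some rational solution equals $1$ on $I_t$ and $0$ on all later parts. The system has the *columns property* if this is possible with $\mu\le\omega$. It has the *transfinite columns property* if this is possible for some countable ordinal $\mu$. Rado [14] proved that a finite system is partition regular if and only if it has the columns property.

### Previous work

The basic problem for infinite systems is to find the analogue of Rado's theorem; see the surveys [9, 10]. The classical examples are due to Hindman [8], Milliken [12], Taylor [15], and Deuber and Hindman [6]. Barber, Hindman and Leader [2] found examples of a new kind, including a system that is partition regular over $\mathbb Q$ but not over $\mathbb N$. With Strauss, they continued in two directions.

* In [3] they showed that the columns property is neither necessary nor sufficient for infinite systems. They conjectured that it is necessary for systems with *bounded row sums*, meaning that the sums of the absolute values of the coefficients in the equations are bounded. They also made the weaker conjecture that the transfinite columns property is necessary for such systems [3, Conjectures 2.4 and 2.6]. They proved that a suitable first part $I_0$ exists.
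* In [4] they showed that partition regular systems distinguish the subrings of $\mathbb Q$. They asked about subgroups of $\mathbb Q$, and in particular whether the rationals with squarefree denominators can be distinguished from $\mathbb Z$ [4, Questions 4.8 and 4.9].

On the basic problem, they write in [4] that "there is nothing resembling a characterisation" of the infinite partition regular systems. Farhangi, Jackson and Mance [7] have studied the complexity of partition regularity for polynomial equations, a problem that lies in the arithmetical hierarchy. To my knowledge, no obstruction to a characterisation of infinite linear systems was known.

### Results

An infinite system is a sequence of finitely supported integer vectors. With the product of the discrete topologies, these sequences form a Polish space. We use standard descriptive set theory [13]. A set is $\mathbf\Pi^1_2$ if it has the form
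$$\{\xi:\ (\xi,\alpha)\in P\text{ for all }\alpha\in2^\omega\}$$
with $P$ analytic. Complements of such sets are $\mathbf\Sigma^1_2$. A $\mathbf\Pi^1_2$ set is *complete* if every $\mathbf\Pi^1_2$ subset of $2^\omega$ is a continuous preimage of it. A complete set is not $\mathbf\Sigma^1_2$.

The definition "for every colouring there is a solution" shows that partition regularity over $\mathbb N$, or over a countable group, is $\mathbf\Pi^1_2$. Our main theorem says that it is no simpler.

Call a system a *Schur system* if every equation is $x+y=z$ for three distinct variables, and every variable occurs in at most three equations.

**Theorem A.** *The set of partition regular systems is $\mathbf\Pi^1_2$-complete. More precisely, for every $\mathbf\Pi^1_2$ set $Q\subseteq2^\omega$ there is a continuous map $\xi\mapsto S_\xi$, where each $S_\xi$ is a Schur system with the columns property, such that:*

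1. *if $\xi\in Q$, then $S_\xi$ is partition regular over $\mathbb N$;*
2. *if $\xi\notin Q$, then some $2$-colouring of $\mathbb N$ admits no monochromatic solution, and $S_\xi$ is not partition regular over any torsion-free abelian group.*

*If $Q$ is lightface $\Pi^1_2$, the map is computable.*

Thus partition regularity is also $\mathbf\Pi^1_2$-complete over every nonzero countable torsion-free abelian group, and is $\mathbf\Pi^1_2$-hard over $\mathbb R$. The indices of computable partition regular systems form a complete $\Pi^1_2$ set of integers.

The title refers to the following consequence: **no $\mathbf\Sigma^1_2$ condition characterises partition regularity.** This excludes every condition asserting the existence, or the nonexistence, of a countable object with a Borel property. The columns property is of this kind. It also excludes conditions asserting the existence of such an object indexed by a countable ordinal, like the transfinite columns property. It does not exclude useful sufficient conditions, or reformulations of the same complexity, such as those using ultrafilters.

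Other parts of the finite theory fail too. Say that $S$ is a *linear consequence* of $S'$ if some map from the variables of $S$ to those of $S'$ takes each equation of $S$ to a finite rational combination of equations of $S'$. An integer matrix $M$ with finitely supported rows is *image partition regular* if every finite colouring of $\mathbb N$ admits a vector $x$ over $\mathbb N$ with $Mx$ monochromatic.

**Corollary B.**

1. *There is no analytic family of partition regular systems such that every partition regular system is a linear consequence of one of them.*
2. *Given fewer than $2^{\aleph_0}$ finite colourings of $\mathbb N$, there is a Schur system that has a monochromatic solution for each of them but is not partition regular.*
3. *Some computable system has a monochromatic solution for every hyperarithmetical finite colouring but is not partition regular.*
4. *Image partition regularity of infinite integer matrices is $\mathbf\Pi^1_2$-complete.*

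The tools in the proof also settle the problems from [3] and [4].

**Theorem C.** *There is a partition regular Schur system without the transfinite columns property. Hence both conjectures of [3] are false.*

**Theorem D.** *Let $G$ range over torsion-free abelian groups.*

1. *For every countable abelian group $H$ there is a system $S_H$ that is partition regular over $G$ if and only if $\operatorname{Hom}(H,G)\ne0$.*
2. *Let $H$ be torsion-free of finite rank. Every system partition regular over $H$ is partition regular over $G$ if and only if $\operatorname{Hom}(H',G)\neq0$ for every nonzero subgroup $H'\le H$.*

*In particular, if $H\le\mathbb Q$, then every system partition regular over $H$ is partition regular over $G$ if and only if $H$ embeds in $G$.*

This answers both questions of [4] affirmatively.

### The main idea

Suppose that all the numbers $u+je_i$, for $|j|\le i<\omega$, must lie in one colour class $A\subseteq\mathbb N$. Positivity forces $e_i=0$ for large $i$. On the other hand, for suitable $A$, Rado's theorem lets us keep $e_i\in A$ for as long as we like.

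Now add $e_i$ to every member of some other family of linear forms, with its own parameters. If $e_i\in A$, we can put all these forms in $A$ by setting their own parameters to zero. If $e_i=0$, the family imposes its full constraint. So $e_i$ acts as a switch, and a linear system can express an existential quantifier over $i$. Nesting the switches gives an existential quantifier over branches of a tree (Section 4). The universal quantifier comes from the colouring (Section 5).

## 2. Tools

A subset of an abelian group is *thick* if it contains a translate of every finite set. A set $B$ is *piecewise syndetic* if $B-F$ is thick for some finite $F$. We regard subsets of $\mathbb N$ as subsets of $\mathbb Z$. Piecewise syndeticity is preserved by translation, and in $\mathbb Z$ by multiplication by a positive integer. If a finite union is piecewise syndetic, then so is one of its members. An *IP set* is a set containing all nonempty finite sums of some infinite sequence.

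We use the following standard facts, obtained from minimal idempotent ultrafilters [11, Theorems 4.40, 5.8 and 15.16].

* **(F1)** If $G$ is an infinite abelian group, every finite colouring of $G\setminus\{0\}$ has a class that is both piecewise syndetic and an IP set.
* **(F2)** There is an ultrafilter $\mathcal U$ on $\mathbb N$ each of whose members is piecewise syndetic, is an IP set, and contains a solution of every finite system with the columns property.

Fix such a $\mathcal U$. For a finite colouring $c$ of $\mathbb N$, define a colouring $c^*$ by
$$c^*(x)=\kappa\iff\{d:c(xd)=\kappa\}\in\mathcal U .$$

Write
$$B[C,d]=\{s:s+jd\in B\text{ for all integers }|j|\le C\}.$$
The next lemma is a known form of van der Waerden's theorem (compare [5]).

**Lemma 2.1.** *In an abelian group, let $B$ be piecewise syndetic, let $D$ be an IP set, and let $C\in\mathbb N$. Then $B[C,d]$ is piecewise syndetic for some $d\in D$.*

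*Proof.* Let $B-F$ be thick, with $F$ finite, and let $D$ contain the finite sums of $y_1,y_2,\dots$. By the Hales–Jewett theorem, choose $n$ so that every $|F|$-colouring of $\{-C,\dots,C\}^n$ has a monochromatic combinatorial line. Let $W$ be the set of sums $\sum_iw_iy_i$ with $w$ in this cube. The set $Y=\{s:s+W\subseteq B-F\}$ is thick.

For $s\in Y$, colour each $w$ by some $f\in F$ with $s+f+\sum_iw_iy_i\in B$. A monochromatic line gives $t\in F+W$ and a nonempty subsum $d$ of $y_1,\dots,y_n$ with $s+t\in B[C,d]$. Thus finitely many sets $B[C,d]-t$ cover $Y$, and one of them is piecewise syndetic. ∎

Say that $A$ has *bounded progressions* if for each $u\in A$ there is $i\in\mathbb N$ such that
$$\{u+je:|j|\le i\}\subseteq A\quad\Longrightarrow\quad e=0 .$$
Every subset of $\mathbb N$ has bounded progressions. In other torsion-free groups a fixed colouring has the same effect. It is related to the factorial-base colourings used in [3, 10].

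**Lemma 2.2.** *For every $\mathbb Q$-vector space $V$, there is a $6$-colouring $\chi$ of $V\setminus\{0\}$ all of whose classes have bounded progressions.*

*Proof.* Fix a basis. Let $\Lambda$ be its integer span, and let $\|x\|$ be the largest absolute value of a coordinate of $x$. The groups $\Lambda_m=(2^mm!)^{-1}\Lambda$, for $m\in\omega$, increase to $V$. Also $2x\in\Lambda_m$ implies $x\in\Lambda_{m+1}$. Let $h(x)$ be the least $m$ with $x\in\Lambda_m$.

For $m\ge2$, choose $\epsilon_m:V/\Lambda_{m-2}\to\{0,1\}$ with $\epsilon_m(z)\ne\epsilon_m(-z)$ whenever $z\ne-z$. Put $\chi_1(x)=\epsilon_m(x+\Lambda_{m-2})$ if $h(x)=m\ge2$, and $\chi_1(x)=0$ otherwise. Put $\chi_2(x)=\lfloor\log_2\|x\|\rfloor\bmod3$, and let $\chi=(\chi_1,\chi_2)$.

Given $u\ne0$, choose $j\in\mathbb N$ so that $j\|e\|\ge5\|u\|$ for all nonzero $e\in\Lambda_{h(u)+1}$. We show that $i=3j$ works. Let $e\neq0$.

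Suppose $m=h(e)\ge h(u)+2$. Then $h(u\pm e)=m$ and $u\pm e\equiv\pm e\pmod{\Lambda_{m-2}}$. These two classes are distinct, because $e\notin\Lambda_{m-1}$. Hence $\chi_1(u+e)\ne\chi_1(u-e)$.

Otherwise $j\|e\|\ge5\|u\|$, so $2\le\|u+3je\|/\|u+je\|\le4$. Hence $\chi_2(u+3je)\ne\chi_2(u+je)$. ∎

Every torsion-free abelian group embeds in a $\mathbb Q$-vector space, so the lemma applies to all such groups.

## 3. Passing to Schur systems

An *ordered system* $S$ is a sequence of equations, each written as
$$\varepsilon_1y_1+\dots+\varepsilon_\ell y_\ell=0,\qquad \ell\ge2,\quad\varepsilon_t=\pm1,\tag{3.1}$$
where variables may be repeated. We form a system $S^+$ in two steps.

1. Give each occurrence of a variable its own name, called a *copy* of that variable. For consecutive copies $y,y'$ of the same variable, add the equation $y-y'=0$.
2. For each resulting equation (3.1), take new variables $w_0,\dots,w_{\ell-1}$, put $w_\ell=w_0$, and replace the equation by
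$$w_t=w_{t-1}+\varepsilon_ty_t\qquad(1\le t\le\ell).$$

Each copy occurs at most three times and each $w_t$ twice, so $S^+$ is a Schur system. Summing around the cycles shows that every solution of $S^+$ restricts to a solution of $S$.

Conversely, every rational solution of $S$ extends to one of $S^+$. Hence *if $S$ has the columns property, so does $S^+$*: take all the $w$-variables as a new first part.

Partition regularity need not pass from $S$ to $S^+$, so we need an extra condition. Call a solution $(x_i)$ of $S$ in $\mathbb N$ *tame* if the variables can be divided into blocks $P_0,P_1,\dots$, possibly infinite, and there are $C_k\in\mathbb N$ such that:

* **(T1)** $x_i\le C_k$ for all $i\in P_k$;
* **(T2)** in each equation, and for each $k$, the terms from $P_k$ have sum zero, and their partial sums in the given order have absolute value at most $C_k$.

**Lemma 3.1.** *If $S$ has a tame $c^*$-monochromatic solution, then $S^+$ has a $c$-monochromatic solution.*

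*Proof.* Let $c^*(x_i)=\kappa$ for all $i$, and put $A=c^{-1}(\kappa)$. By (T1), only finitely many values occur in each block. Therefore
$$D_k=\{d:x_id\in A\text{ for all }i\in P_k\}\in\mathcal U.$$
In particular, $A$ contains a dilate of a member of $\mathcal U$, so it is piecewise syndetic.

Put $B_0=A$. Using Lemma 2.1, successively choose $d_k\in D_k$ so that $B_{k+1}=B_k[C_k,d_k]$ is piecewise syndetic. By induction on $m$,
$$w+\sum_{k\le m}j_kd_k\in A\qquad\text{whenever }w\in B_{m+1}\text{ and }|j_k|\le C_k.\tag{3.2}$$

Give every copy of a variable $i\in P_k$ the value $x_id_k\in A$. By (T2), all equations present after step 1 hold. Fix one of them. By (T1) and (T2), there is an $m$ such that all its partial sums have the form $\sum_{k\le m}j_kd_k$ with $|j_k|\le C_k$. Choose $w_0\in B_{m+1}$. The resulting $w_t$ all lie in $A$, by (3.2). ∎

## 4. A system that searches a tree

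Fix a computable bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$, and let $\pi(\langle x,y\rangle)=x$. Sequences are indexed from $0$, and $s|k$ is the initial segment of $s$ of length $k$. For a finite or infinite sequence $s$, let $X(s)$ be the set of all $\pi(s_j)$.

Let $T\subseteq\omega^{<\omega}$ be a tree such that $\pi(s_0)<\pi(s_1)<\cdots$ for all $s\in T$. Write $[T]$ for its set of infinite branches. For nonempty $\sigma\in\omega^{<\omega}$, define the finite set
$$T_\sigma=\{s\in T:|s|=|\sigma|,\ s_j\le\sigma_j\text{ for all }j<|\sigma|\}.$$

The following parameters *belong to* $\sigma\in\omega^{<\omega}$:
$$u_\sigma,\qquad e_{\sigma,i}\ \ (i\in\omega),\qquad \nu_{\sigma,s}\ \ (\sigma\neq\emptyset,\ s\in T_\sigma).$$
Put
$$E_\sigma=\sum_{k<|\sigma|}e_{\sigma|k,\,\sigma_k}.$$
Thus $E_\emptyset=0$ and $E_{\sigma^\frown i}=E_\sigma+e_{\sigma,i}$. The linear forms belonging to $\sigma$ are
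$$E_\sigma+u_\sigma+je_{\sigma,i}\qquad(i\in\omega,\ |j|\le i),\tag{I}$$
and, if $\sigma\ne\emptyset$,
$$E_\sigma+\sum_{s\in T_\sigma}2^{f(s)}\nu_{\sigma,s}\qquad\Big(f\in\prod_{s\in T_\sigma}X(s)\Big).\tag{II}$$
If $T_\sigma$ is empty, there is one form of type (II), namely $E_\sigma$.

The ordered system $S(T)$ has two variables $z^+,z^-$ for each parameter $z$. For each form $L=\sum_z\lambda_zz$, it has a variable $x_L$ and the equation
$$\sum_z\lambda_z(z^+-z^-)-x_L=0.$$
Here $\lambda_z(z^+-z^-)$ is written as $|\lambda_z|$ consecutive pairs $\pm(z^+-z^-)$.

**Lemma 4.1.** *$S(T)$ has the columns property.*

*Proof.* The first part consists of all the $z^\pm$. Set these equal to $1$ and all $x_L$ equal to $0$. The second part consists of the $x_L$ with $L$ belonging to $\emptyset$. Set $u_\emptyset=1$ and all other parameters to $0$. The third part consists of the remaining $x_L$. Set every $e_{\emptyset,i}=1$ and all other parameters to $0$. ∎

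**Proposition 4.2.** *Let $c$ be a finite colouring of $\mathbb N$. Suppose $\beta\in[T]$ and $n\mapsto c^*(2^n)$ is constant on $X(\beta)$. Then $S(T)$ has a tame $c$-monochromatic solution.*

*Proof.* Let the constant value be $\kappa$, and put $A=c^{-1}(\kappa)$. For $k\ge1$,
$$D_k=\{a:2^na\in A\text{ for all }n\in X(\beta|k)\}\in\mathcal U.$$
With $g=2^{\pi(\beta_0)}$, we have $g\cdot D_k\subseteq A$. The equation $g(w'-w)=a$ has the columns property, so it has a solution in $D_k$. We can therefore choose
$$a_k\in D_k\cap(A-A).$$
Put $a_0=0$.

For $k\ge0$, let $m=\beta_k+1$ and consider the finite system
$$y_{j+1}-y_j=d\quad(-m\le j<m),\qquad w'-w=y_0.$$
It has the columns property, with parts $\{w,w'\}$, $\{y_{-m},\dots,y_m\}$, $\{d\}$. So it has a solution in $g\cdot D_1\subseteq A$. This gives $b_k,d_k\in A\cap(A-A)$ such that
$$b_k+jd_k\in A\qquad(|j|\le\beta_k).$$

*The solution.* Call $\sigma$ *live* if $\sigma_j\ge\beta_j$ for all $j<|\sigma|$. For live $\sigma$ of length $k$, set
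$$u_\sigma=b_k,\qquad e_{\sigma,i}=d_k\ \ (i<\beta_k),\qquad\nu_{\sigma,\beta|k}=a_k\ \ (\text{if }k\ge1).$$
The last assignment makes sense because $\beta|k\in T_\sigma$. Set all other parameters to zero, including all those belonging to sequences that are not live.

If $\sigma$ is live of length $k$, then $E_\sigma=0$. Its forms of type (I) take values $b_k+jd_k$ with $|j|\le\beta_k$. Its forms of type (II) take values $2^na_k$ with $n\in X(\beta|k)$.

If $\sigma$ is not live, let $k$ be least with $\sigma_k<\beta_k$. The only nonzero term of $E_\sigma$ is $e_{\sigma|k,\sigma_k}=d_k$, and every form belonging to $\sigma$ takes the value $d_k$.

So all forms take values in $A$. For each $k$, fix one representation of each of $0,a_k,b_k,d_k$ as a difference of two elements of $A$. Use these to define $z^\pm$ for the parameters belonging to sequences of length $k$. This solves $S(T)$ in $A$.

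*Tameness.* Put $z^\pm$ in block $|\sigma|$ when $z$ belongs to $\sigma$. Put $x_L$ in block $k$, with $k$ as in the relevant case above. All nonzero terms $\lambda_zz$ of $L$ then come from the block of $x_L$, and
$$\sum_z|\lambda_zz|\le M_k:=b_k+(\beta_k+1)d_k+2^{\pi(\beta_k)}a_k.$$
Thus the terms from each block sum to zero in each equation.

Let $N_k$ be the largest of the finitely many values of the $z^\pm$ in block $k$. A partial sum of terms from block $k$ consists of complete pairs, at most one unpaired term, and possibly $-x_L$. Hence (T1) and (T2) hold with $C_k=2M_k+N_k$. ∎

For the converse, let $V$ be a $\mathbb Q$-vector space with a fixed basis. Let $v(x)$ be the least $2$-adic valuation of a coordinate of $x$, with $v(0)=\infty$. Then $v(2^nx)=n+v(x)$. If one term of a finite sum has strictly smaller valuation than all the others, the sum has that valuation. For $V=\mathbb Q$ we use the basis $\{1\}$.

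**Proposition 4.3.** *Let $A\subseteq V\setminus\{0\}$ have bounded progressions. Suppose the parameters can be given values in $V$ so that all forms (I) and (II) take values in $A$. Then there is $\beta\in[T]$ such that every finite subset of $X(\beta)$ has a translate contained in $v(A)$.*

*Proof.* If $E_\sigma=0$, then $u_\sigma+je_{\sigma,i}\in A$ whenever $|j|\le i$. Since $A$ has bounded progressions, some $e_{\sigma,i}$ is zero, and then $E_{\sigma^\frown i}=0$. Starting from $E_\emptyset=0$, we obtain $\tau\in\omega^\omega$ with $E_{\tau|k}=0$ for every $k$.

Fix $k$ and let $\sigma=\tau|(k+1)$. The forms (II) take nonzero values, so $T_\sigma\neq\emptyset$ and some $\nu_{\sigma,s}$ is nonzero. Choose $s\in T_\sigma$ minimising
$$v(\nu_{\sigma,s})+\pi(s_k).$$
For $j<k$, take $f(s)=\pi(s_j)$, and $f(t)=\pi(t_k)$ for $t\ne s$. Since $\pi(s_j)<\pi(s_k)$, the term indexed by $s$ in (II) has strictly smaller valuation than every other term. Consequently
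$$v(\nu_{\sigma,s})+X(s|k)\subseteq v(A).$$

Consider the nodes $t\in T$ such that $t_j\le\tau_j$ for all $j<|t|$ and $X(t)$ has a translate in $v(A)$. They form a finitely branching tree, which we have just shown has nodes of every length. König's lemma gives $\beta$. ∎

## 5. Proofs of Theorem A and Corollary B

### Coding reals by rotations

For a finite binary string $t$, let $n(t)$ be the integer with binary expansion $1t$. For $\alpha\in2^\omega$, put
$$\theta_\alpha=\sum_{k\ge0}2^{-n(\alpha|k)!}.$$

The numbers $\theta_\alpha$, together with $1$, are linearly independent over $\mathbb Q$. Indeed, distinct $\alpha$ share only finitely many initial segments. A nontrivial integer relation would therefore give
$$m+\sum_{n\ge1}b_n2^{-n!}=0,$$
where $m\in\mathbb Z$ and the $b_n$ are bounded integers, infinitely many of them nonzero. For large $n$ with $b_n\ne0$, the tail starting at $n$ has absolute value strictly between $0$ and $2^{-(n-1)!}$. The rest is an integer multiple of $2^{-(n-1)!}$, a contradiction.

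For infinite $X\subseteq\omega$, define
$$\operatorname{Spec}(X)=\{\alpha\in2^\omega:\ \theta_\alpha X\bmod1\text{ lies in a closed arc of length }1/2\}.$$

**Lemma 5.1.** *If $X$ has positive upper density, then $\operatorname{Spec}(X)$ is finite.*

*Proof.* Let $\alpha_1,\dots,\alpha_m\in\operatorname{Spec}(X)$ be distinct. By Weyl's theorem, $(n\theta_{\alpha_1},\dots,n\theta_{\alpha_m})$ is equidistributed in $(\mathbb R/\mathbb Z)^m$. So $X$ is contained in a set of density $2^{-m}$. This bounds $m$. ∎

Identify an infinite subset of $\omega$ with its increasing enumeration in $\omega^\omega$. For $P\subseteq2^\omega\times2^\omega$, write $P_\xi=\{\alpha:(\xi,\alpha)\in P\}$.

**Lemma 5.2.** *If $P$ is analytic, then so is*
$$\mathcal A=\{(\xi,X):\operatorname{Spec}(X)\text{ is a finite subset of }P_\xi\}.$$
*If $P$ is lightface $\Sigma^1_1$, so is $\mathcal A$.*

*Proof.* The projection of a closed set along a compact factor is closed. Projecting along the centre of the arc shows that the relation $\alpha\in\operatorname{Spec}(X)$ is closed.

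Now $(\xi,X)\in\mathcal A$ if and only if there are $m\ge0$ and $\alpha_1,\dots,\alpha_m\in P_\xi$ such that, for every $l$,
$$\neg\,\exists\alpha\in2^\omega\ \big[\alpha\in\operatorname{Spec}(X)\text{ and }\alpha|l\notin\{\alpha_1|l,\dots,\alpha_m|l\}\big].$$
By compactness of $2^\omega$, the displayed condition is open in $(X,\alpha_1,\dots,\alpha_m)$. So $\mathcal A$ is analytic.

The map $\alpha\mapsto\theta_\alpha$ is computable, and both compact factors are effectively compact. The same argument therefore gives the lightface statement. ∎

### Proof of Theorem A

Write $Q=\{\xi:P_\xi=2^\omega\}$ with $P$ analytic, and form $\mathcal A$. By the normal form for analytic sets, there is a tree $W$ on $2\times\omega\times\omega$ such that
$$(\xi,x)\in\mathcal A\iff\exists y\in\omega^\omega\ \forall k\ \ (\xi|k,x|k,y|k)\in W.$$
In the lightface case, $W$ can be taken computable.

Let $T_\xi$ consist of the sequences $(\langle x_j,y_j\rangle)_{j<k}$ such that $x$ is strictly increasing and $(\xi|k,x,y)\in W$. Then
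$$\{X(\beta):\beta\in[T_\xi]\}=\{X\text{ infinite}:\operatorname{Spec}(X)\text{ is a finite subset of }P_\xi\}.\tag{5.1}$$

Put $S_\xi=S(T_\xi)^+$. By Lemma 4.1 and Section 3, this is a Schur system with the columns property.

The forms belonging to $\sigma$ depend only on $\xi|\,|\sigma|$. List the forms in finite batches, in a fixed computable order: one batch of type (I) for each $(\sigma,i)$, and one of type (II) for each nonempty $\sigma$. Carry out the construction of Section 3 as the equations appear, numbering the variables by first appearance. This makes $\xi\mapsto S_\xi$ continuous, and computable if $W$ is.

For each finite colouring $c$ of $\mathbb N$, choose a class $X_c\subseteq\omega$ of the colouring $n\mapsto c^{**}(2^n)$ that has positive upper density. Put $F(c)=\operatorname{Spec}(X_c)$. This set is finite by Lemma 5.1, and does not depend on $P$ or $\xi$.

**Claim 1.** *If $F(c)\subseteq P_\xi$, then $S_\xi$ has a $c$-monochromatic solution.*

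By (5.1), $X_c=X(\beta)$ for some $\beta\in[T_\xi]$. Proposition 4.2, applied to $c^*$, gives a tame $c^*$-monochromatic solution of $S(T_\xi)$. Lemma 3.1 now proves the claim.

**Claim 2.** *If $P_\xi\ne2^\omega$, then $S_\xi$ satisfies conclusion 2 of Theorem A.*

Choose $\alpha\notin P_\xi$. On the nonzero elements of a $\mathbb Q$-vector space $V$, define
$$\gamma(x)=\lfloor2\{\theta_\alpha v(x)\}\rfloor\in\{0,1\},$$
where $\{\cdot\}$ denotes the fractional part. Let $A$ be either a class of $\gamma$ on $\mathbb N$, or a class of $(\gamma,\chi)$ on $V\setminus\{0\}$, with $\chi$ from Lemma 2.2. In both cases $A$ has bounded progressions, and $\theta_\alpha v(A)\bmod1$ lies in a closed arc of length $1/2$.

A solution of $S_\xi$ in $A$ would give values of the parameters that put all forms (I) and (II) in $A$. Given such values, take $\beta\in[T_\xi]$ from Proposition 4.3. Every finite subset of $\theta_\alpha X(\beta)\bmod1$ lies in a closed arc of length $1/2$. By compactness of the circle, so does the whole set. Hence $\alpha\in\operatorname{Spec}(X(\beta))$. By (5.1) this gives $\alpha\in P_\xi$, a contradiction.

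If $\xi\in Q$, Claim 1 applies to every $c$. If $\xi\notin Q$, Claim 2 applies. ∎

### Proof of Corollary B

1. Being a linear consequence is an analytic relation, and it preserves partition regularity. Such a family would make the set of partition regular systems analytic.

2. Choose $\alpha$ outside all the finite sets $F(c)$ for the given colourings. Apply Claims 1 and 2 with $P_\xi=2^\omega\setminus\{\alpha\}$.

3. By Kleene's theorem on restricted quantification [13, Section 4D], $\Sigma^1_1$ is closed under universal quantification over hyperarithmetical reals. So the set of indices of computable systems that have a monochromatic solution for every hyperarithmetical finite colouring is $\Sigma^1_1$. It contains the set of indices of partition regular systems, which is not $\Sigma^1_1$. The containment is therefore proper.

4. Take the matrix whose rows are the forms (I) and (II) for $T_\xi$, with each parameter $z$ replaced by $z^+-z^-$. If $\xi\in Q$, it is image partition regular by Claim 1. If $\xi\notin Q$, it is not, because the proof of Claim 2 uses only the colours of the values of the forms. The upper bound is immediate from the definition. ∎

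## 6. Proof of Theorem C

For $n\ge1$ and $x=(x_0,\dots,x_n)$, put
$$F_n(x)=x_0+\sum_{i=1}^n\frac{x_0-x_i}{i}.$$
The equation $F_n=0$ is modelled on those of Alexeev and Tsimerman [1].

Take disjoint vectors of variables $x^n,y^n$, each of length $n+1$. Let $S$ consist of the equations
$$F_n(x^n)=(n+2)(x^{n+1}_0-y^{n+1}_0),\qquad F_n(y^n)=(n+2)(x^{n+1}_0-y^{n+1}_0)\qquad(n\ge1).\tag{6.1}$$
Clear denominators and write each equation in the form (3.1), in any order. We show that $S^+$ is the required system.

**The transfinite columns property fails.** Let $x\in\{0,1\}^{n+1}$ be nonzero. If $x_0=1$, then $1\le F_n(x)\le n+1$. If $x_0=0$, then $-n\le F_n(x)<0$. So $F_n(x)$ is not an integer multiple of $n+2$. Hence $S$ has no nonzero solution with all entries in $\{0,1\}$.

Suppose $S^+$ had the transfinite columns property. Let $I_t$ be the first part containing a copy of a variable of $S$. A solution equal to $1$ on $I_t$ and $0$ on all later parts would restrict to a nonzero $\{0,1\}$-valued solution of $S$. This is impossible.

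**The system is partition regular.** By Lemma 3.1, it suffices to find a tame monochromatic solution of $S$ for every finite colouring $c$.

Choose $a<b$ with $c^*(2^a)=c^*(2^b)=\kappa$. Put $N=2^{b-a}-1$ and
$$B=2^a\cdot\{d:c(2^ad)=c(2^bd)=\kappa\}.$$
Then $B$ is a dilate of a member of $\mathcal U$, and $B\cup(N+1)\cdot B$ has colour $\kappa$.

For $n\ge N$ and $z\in B$, let $r^n(z)\in\mathbb N^{n+1}$ have coordinate $N$ equal to $(N+1)z$ and all other coordinates equal to $z$. Then $F_n(r^n(z))=0$.

Consider the finitely many equations (6.1) with $n<N$. Their variables are $z=x^N_0$, $z'=y^N_0$, and the sets $J_n$ of coordinates of $x^n$ and $y^n$ for $n<N$. This finite system has the columns property, with parts
$$\{z,z'\},\ J_{N-1},\ \dots,\ J_1.$$
For the first part, set $z=z'=1$ and everything else to zero. For $J_n$, set all its variables to $1$ and put $x^{n+1}_0=1/(n+2)$. Set all other variables to zero, except that, if $n+1<N$, we choose $x^{n+1}_1$ so that $F_{n+1}(x^{n+1})=0$.

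By (F2), the finite system has a solution in $B$. (If $N=1$, take any $z,z'\in B$.) Extend it by
$$x^N=r^N(z),\qquad y^N=r^N(z'),\qquad x^n=y^n=r^n(z)\quad(n>N).$$
For $n\ge N$, both sides of each equation (6.1) vanish. So this is a monochromatic solution of $S$.

Take one block containing all $x^n,y^n$ with $n\le N$, and one further block for each $n>N$. In every equation, the terms from each block sum to zero. Each block is finite and meets only finitely many equations, so suitable constants $C_k$ exist. The solution is therefore tame. ∎

## 7. Proof of Theorem D

We combine the switch with the idea from [2] that iterated difference sets of large sets contain subgroups of finite index.

**Part 1.** Enumerate $H$ as $h_1,h_2,\dots$, allowing repetitions. The variables of $S_H$ are $u$ and, for each $i\in\mathbb N$,
$$y_i,\qquad u_{i,j}\ \ (|j|\le i),\qquad x_{i,t,h,l},\ x'_{i,t,h,l}\ \ (1\le t,l\le i,\ h\in H).$$
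Use the abbreviations
$$e_i=u_{i,1}-u,\qquad\varphi_{i,t}(h)=\sum_{l=1}^i(x_{i,t,h,l}-x'_{i,t,h,l}).$$
The equations are
$$u_{i,j}=u+je_i,\qquad \varphi_{i,t}(h+h')=\varphi_{i,t}(h)+\varphi_{i,t}(h'),\qquad i!\,(y_i-e_i)=\sum_{t=1}^i\varphi_{i,t}(h_t).$$

Suppose $S_H$ is partition regular over $G$. Take a solution that is monochromatic for the colouring of Lemma 2.2. Then some $e_i$ is zero. Since $i!\,y_i\ne0$, one of the homomorphisms $\varphi_{i,t}:H\to G$ is nonzero.

Conversely, let $\psi:H\to G$ be a nonzero homomorphism, and let $G\setminus\{0\}$ be finitely coloured. The group $K=\psi(H)$ is infinite. By (F1), there is a monochromatic $A\subseteq K\setminus\{0\}$ that is piecewise syndetic in $K$ and is an IP set. Put $\Delta=A-A$.

Choose a finite $F\subseteq K$ with $A-F$ thick in $K$. For every $g\in K$, some translate of $\{0,g\}$ lies in $A-F$. Hence $K=\Delta+F'$, where $F'=F-F$. The subgroup $K_0$ generated by $\Delta$ therefore has finite index $m$ in $K$, and
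$$K_0=\Delta+(F'\cap K_0).$$
The set $F'\cap K_0$ is finite, and $\Delta$ is symmetric and contains $0$. So there is an $r$ such that, for all $i\ge r$, every element of $K_0$ is a sum of exactly $i$ elements of $\Delta$. Note that $m\cdot K\subseteq K_0$.

Choose $t_0$ with $\psi(h_{t_0})\in A$, and put $i_0=\max(r,m,t_0)$. By Lemma 2.1, choose $d\in A$ and $u\in A[i_0,d]$. We assign values as follows.

* For $i<i_0$, put $u_{i,j}=u+jd$ and $y_i=d$, and let every $\varphi_{i,t}$ be zero.
* For $i\ge i_0$, put $u_{i,j}=u$ and $y_i=\psi(h_{t_0})$. Let $\varphi_{i,t_0}=i!\,\psi$, and let the other $\varphi_{i,t}$ be zero.

Each prescribed value $\varphi_{i,t}(h)$ is a sum of $i$ elements of $\Delta$. So the variables $x_{i,t,h,l}$ and $x'_{i,t,h,l}$ can be chosen in $A$. This solves $S_H$ in $A$.

**Part 2.** Suppose every system partition regular over $H$ is partition regular over $G$. Let $H'\le H$ be nonzero; it is countable. By part 1, $S_{H'}$ is partition regular over $H$, and hence over $G$. Thus $\operatorname{Hom}(H',G)\ne0$.

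Conversely, suppose every nonzero subgroup of $H$ has a nonzero homomorphism to $G$. Put $H_0=H$. While $H_k\ne0$, choose a nonzero $\psi_k:H_k\to G$ and put $H_{k+1}=\ker\psi_k$. The rank drops at each step, because $G$ is torsion-free. So some $H_n$ is zero.

Given a finite colouring $c$ of $G\setminus\{0\}$, colour $x\in H_k\setminus H_{k+1}$ by $(k,c(\psi_k(x)))$. This is a finite colouring of $H\setminus\{0\}$. A monochromatic solution of any system lies in a single $H_k\setminus H_{k+1}$, and $\psi_k$ maps it to a $c$-monochromatic solution in $G\setminus\{0\}$.

Finally, a nonzero homomorphism from a subgroup of $\mathbb Q$ to a torsion-free group is injective. For $H\le\mathbb Q$, the condition in part 2 therefore says exactly that $H$ embeds in $G$. ∎
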